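\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ib}{\overline{\mathcal{I}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lhat}{\hat{\lambda}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\|#1\|_{\flat}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\polylog}{polylog}

\title{Finite-Sample Normality in High-dimensional Location Estimation\\ via Poincar\'e Inequalities from Noisy Observations}
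\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ samples from a known distribution $f$ on $\R^d$, translated by an unknown vector $\lambda$. For fixed regular $f$ and $n\to\infty$, the error of an efficient estimator has the law $\cN(0,\I^{-1}/n)$, where $\I$ is the Fisher information. Finite-sample counterparts of this fact, stated with the Fisher information $\I_r$ of the $r$-smoothed distribution, bound only a norm of the error. We prove a finite-sample version of the distributional statement itself. For \emph{every} $f$, we construct an estimator whose error is within total variation distance $\delta$ of $\cN(0,(1+\eta)\I_r^{-1}/n)$ as soon as $n\ge(\sigma/r)^2\,\mathrm{poly}(\log(dn/\delta),1/\eta)$, where $\sigma$ bounds the interquartile ranges of $f$. No moments or smoothness are assumed, the dimension may be as large as $e^{n^c}$, and the sample size is optimal up to the last factor. As a result, every procedure for the Gaussian location model, under any bounded loss, transfers to every location model with the efficient constant. The main new tool shows that logarithmically many noisy observations of an arbitrary random vector suffice to make its smoothed conditional law satisfy a Poincar\'e inequality.
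\end{abstract}

\section{Introduction}

In location estimation we know a distribution $f$ on $\R^d$, we receive $x_i=\lambda+W_i$ for i.i.d.\ $W_1,\dots,W_n\sim f$, and we want to recover $\lambda$. The classical solution is asymptotic. If $f$ is fixed and regular, an efficient estimator $\lhat$ satisfies
\begin{equation}\label{eq:classical}
\lhat-\lambda\;\approx\;\cN(0,\I^{-1}/n)\qquad\text{as }n\to\infty,
\end{equation}
where $\I$ is the Fisher information matrix of $f$~\cite{vdV}. This statement is useful because it describes the whole law of the error. Confidence sets, tests, shrinkage and estimation of functionals can all be designed for a Gaussian observation and then applied to $\lhat$. However, \eqref{eq:classical} says nothing about any particular $n$, and the point at which it becomes accurate depends on $f$ and on $d$.

Gupta, Lee, Price and Valiant~\cite{GLPV22} began a finite-sample theory by replacing $\I$ with the \emph{smoothed} Fisher information $\I_r$, that of $f*\cN(0,r^2I_d)$. Gupta, Lee and Price~\cite{GLP23} extended it to $\R^d$. For $f$ with covariance $\Sigma$ they obtain, with probability $1-\delta$,
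\begin{equation}\label{eq:glp}
\|\lhat-\lambda\|\le(1+\eta)\sqrt{\frac{\Tr(\I_r^{-1})}{n}}+5\sqrt{\frac{\|\I_r^{-1}\|\log\frac4\delta}{n}},
\end{equation}
and similar bounds in other Euclidean norms. In the isotropic case their theorem needs $n\gtrsim_\eta(\|\Sigma\|/r^2)^2(d+\log\frac1\delta)$. Bound~\eqref{eq:glp} reproduces one consequence of~\eqref{eq:classical}. In this paper we ask whether \eqref{eq:classical} itself holds at finite $n$, for every $f$ and in high dimension.

\paragraph{Why averaging is not enough.}
When $d\gg n$, averages are far from Gaussian in total variation. If $f=\frac12\cN(0,I_d)+\frac12\cN(0,2I_d)$, the norm of the average noise reveals roughly how many samples came from each component. If $f$ is uniform on $e^k$ well-separated points, the average takes at most $e^{nk}$ values, and adding Gaussian noise of comparable variance does not hide this unless $nk\gtrsim d$. A general $f$ can combine such features in many subspaces and at many scales. An estimator with Gaussian error has to detect the features that it cannot hide, and hide all the others.

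\paragraph{Our results.}
We show that this can always be done, at the cost of a factor $1+\eta$ in variance. Estimators may be randomized. An estimator is \emph{equivariant} if translating its inputs translates its output, so that the law of its error does not depend on $\lambda$.

\begin{theorem}[Finite-sample normality]\label{thm:main}
There is a universal constant $C$ such that the following holds. Let $f$ be any probability distribution on $\R^d$, and suppose that its projection on every unit vector has interquartile range at most $\sigma$. Let $0<r\le\sigma$ and $\eta,\delta\in(0,\frac14]$. If
\[
n\ge\Big(\frac{\sigma}{r}\Big)^2\Big(\frac{\log(dn/\delta)}{\eta}\Big)^{C},
\]
then there is an equivariant estimator $\lhat$ from $n$ samples with
\[
\TV\Big(\lhat-\lambda,\ \cN\big(0,(1+\eta)\,\I_r^{-1}/n\big)\Big)\le\delta .
\]
\end{theorem}

Every $f$ has a finite $\sigma$, and $\sigma=4\|\Sigma\|^{1/2}$ is valid when $f$ has covariance $\Sigma$. For any $c'>0$ there is $c>0$ such that, for large $n$, the theorem simultaneously allows
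\[
r=\sigma n^{-1/2+c'},\qquad \eta=n^{-c},\qquad \delta=e^{-n^c},\qquad d\le e^{n^c}.
\]

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}:
\begin{enumerate}
\item Take any loss with values in $[0,1]$ and any decision procedure for one observation from $\cN(\lambda,(1+\eta)\I_r^{-1}/n)$. Applied to $\lhat$, the procedure has the same risk up to $\pm\delta$, at every $\lambda$.
\item With probability at least $1-2\delta$,
\[
\|\lhat-\lambda\|\le(1+\eta)\left(\sqrt{\frac{\Tr(\I_r^{-1})}{n}}+\sqrt{\frac{2\|\I_r^{-1}\|\log\frac1\delta}{n}}\right).
\]
\end{enumerate}
\end{corollary}

Part 1 is immediate. It covers all norms, all constraints on $\lambda$, all functionals of $\lambda$ and all testing problems, with a single estimator. Part 2 follows from Gaussian concentration, and is the bound that~\cite{GLP23} singles out as the ideal form of~\eqref{eq:glp}.

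The core of Theorem~\ref{thm:main} is a statement about covariances. It can be read as a central limit theorem for statistical experiments, in which the dimension enters only through its logarithm.

\begin{theorem}[Normality at the covariance rate]\label{thm:cov}
There is a universal constant $C$ such that the following holds. Let $f$ have covariance at most $\Sigma\succ0$, let $\eta,\delta\in(0,\frac14]$, and let $n\ge(\log(dn/\delta)/\eta)^C$. Then there is an equivariant estimator from $n$ samples whose error is within total variation distance $\delta$ of $\cN(0,(1+\eta)\Sigma/n)$.
\end{theorem}

Thus, among known noise distributions with a given covariance, the Gaussian is least favorable for every bounded loss at once, up to a factor $1+\eta$ in sample size and an additive $\delta$. The proof rests on the following fact about arbitrary random vectors, which may have other uses.

\begin{theorem}[Poincar\'e inequalities from noisy observations, informal; see Theorem~\ref{thm:poincare}]
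Let $W$ have covariance at most $I_d$, let $T\ge1$, and let $J=O(\log\frac d\delta)$ be large enough. From $J$ observations of $W$ in Gaussian noise of variance $\Theta(T/J)$, one can compute a statistic such that the conditional law of $W$ given the statistic is, on average, $\delta$-close to a law $\pi$ for which $\pi*\cN(0,TI_d)$ has Poincar\'e constant at most $2T$.
\end{theorem}

\paragraph{Optimality and limitations.}
If $f$ has finite Fisher information then $\I_r\to\I$ as $r\to0$, so the constant $1$ in Theorem~\ref{thm:main} is optimal by H\'ajek's convolution theorem~\cite{vdV}. In Appendix~\ref{app:lower} we show that $n\gtrsim(\sigma/r)^2$ and $n\gtrsim\log d/\log\log d$ are both necessary. Our results are statistical, and we make no claim about running time. The exponent $C$ is large. The sample size is polynomial in $\log\frac1\delta$ and involves $\log d$, so \eqref{eq:glp} still applies in some regimes where Theorem~\ref{thm:main} does not.

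\subsection{Notation}\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $I(\cdot\,;\cdot)$ for mutual information. A scalar covariance $t$ stands for $tI_d$. A random vector $Y$ has \emph{Poincar\'e constant} $K$ if $\Var F(Y)\le K\,\E\|\nabla F(Y)\|^2$ for all smooth $F$ with $F(Y)\in L^2$. Constants in $O(\cdot)$ are universal.

A \emph{Gaussian observation of precision $\Lambda$} is a sample from $\cN(\lambda,\Lambda^{-1})$. We use three equivariant operations on such observations. Adding noise lowers the precision to any $\Lambda'\preceq\Lambda$. Independent observations combine, and their precisions add. Finally, one observation $G$ splits into $m$ independent ones of precision $\Lambda/m$, namely $G+\zeta_i-\frac1m\sum_j\zeta_j$ for i.i.d.\ $\zeta_i\sim\cN(0,m\Lambda^{-1})$.

We say that some data \emph{yield precision $\Lambda$ with error $\delta$} if they admit an equivariant estimator whose error is within total variation distance $\delta$ of $\cN(0,\Lambda^{-1})$. When such constructions are composed using fresh samples, their errors add.

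\section{Related work}

The closest work is that of Gupta, Lee and Price~\cite{GLP23}, from which we take the smoothed Fisher information benchmark and the one-step score correction. In one dimension, finite-sample results are also known for unknown symmetric $f$~\cite{GLP23sym}, for minimax-optimal estimators~\cite{GLPV23}, and for two-point testing rates~\cite{CV25,WG26}. Sharp constants for high-dimensional mean estimation with unknown $f$ are studied in~\cite{LV22,GHP24}. All of these bound the size of the error and do not determine its law.

In the language of Blackwell~\cite{Bla53} and Le Cam~\cite{LeC64}, Theorem~\ref{thm:main} bounds the deficiency of an arbitrary location experiment with respect to a Gaussian one. Non-asymptotic Gaussian approximation of posteriors in total variation is known for smooth models when $n\gg d^2$~\cite{Kat23a}, and that condition is needed in general for the Laplace approximation~\cite{Kat23b}. Central limit theorems with $n=\polylog d$ hold for restricted classes of sets, such as rectangles~\cite{CCK17}. Lou, Bresler and Pananjady~\cite{LBP24} give computationally efficient single-sample reductions from Laplace, Erlang and uniform location models to Gaussian and other targets. We know of no earlier reduction that handles arbitrary dependent noise with $n\ll d$.

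Theorem~\ref{thm:poincare} is related to the decompositions of Eldan~\cite{Eld20} and of El Alaoui and Montanari~\cite{EM22}, which condition on a Gaussian observation to control covariances in expectation. We need a Poincar\'e inequality for every component, so we keep only a carefully chosen function of the observations. Our potential function is the concave envelope from the theory of strong data processing~\cite{AG76,AGKN13}, and one step uses the idea behind information-theoretic generalization bounds~\cite{XR17}.

The cumulant expansion in Appendix~\ref{app:cancel} goes back to Barbour~\cite{Bar86}. The interplay of Appell polynomials, cumulants and Poincar\'e inequalities is central to recent work on the Kannan--Lov\'asz--Simonovits conjecture~\cite{BK26,BKL26}. Bounding Gaussian matrix chaoses through flattenings is a method of Haagerup and Pisier~\cite{HP93}; see also~\cite{BLNH25}.

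\section{Location estimation at the covariance rate}\label{sec:cov}

This section outlines the proof of Theorem~\ref{thm:cov} for $\Sigma=I_d$. The complete analysis is in Appendix~\ref{app:cov}.

Suppose first that the noise vectors $W_1,\dots,W_B$, after smoothing at variance $T$, have Poincar\'e constant $O(T)$. The $k$-th cumulant of their sum is then of size about $BT^{k/2}$. For $k\ge3$ this is far below $S^{k/2}$ whenever $S\gg B^{2/3}T$. One may therefore hope to cancel all these cumulants by adding independent noise of variance $S$. In Appendix~\ref{app:cancel} we prove that this works.

\begin{theorem}[Cancelling cumulants]\label{thm:cancel}
There is a universal $\ell_0\ge200$ such that the following holds for every integer $\ell\ge\max(\ell_0,\log(dB))$. Let $W_1,\dots,W_B$ be independent, centered and finitely supported in $\R^d$. Suppose that each $W_i+\cN(0,T)$ has Poincar\'e constant $2T$, and let $S\ge\ell^{14}B^{2/3}T$. Then there is a random vector $\Xi$, independent of the $W_i$, such that
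\[
\TV\Big(\sum_iW_i+\Xi,\ \cN\Big(0,\sum_i\Cov(W_i)+SI_d\Big)\Big)\le e^{-\ell}.
\]
\end{theorem}

We can afford $S=\eta B$, so $T$ may be as large as $B^{1/3}$, up to logarithms and powers of $\eta$. A general $f$ need not satisfy the hypothesis at any such $T$. Theorem~\ref{thm:poincare} enforces it, but requires observations of each $W_i$ in Gaussian noise. We can produce these as $x_i-G$ if we already have a Gaussian observation $G$ of $\lambda$.

This appears circular, since a Gaussian observation is what we set out to construct. The point is that \emph{much less precision is consumed than is produced}. Each sample consumes precision about $1/T\approx B^{-1/3}$, for a total of about $B^{2/3}$, while the output has precision about $B$. Algorithm~\ref{alg:amplify} is therefore an amplifier for Gaussian observations.

\begin{algorithm}[ht]
\caption{Amplifying a Gaussian observation}\label{alg:amplify}
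\medskip
\textbf{Input Parameters:}
\begin{itemize}
\item Finitely supported $f$ with covariance at most $I_d$, parameters $s,\eta,\ell$, samples $x_1,\dots,x_B$, and an independent Gaussian observation $G$ of precision $\eta sI_d$
\end{itemize}
\begin{enumerate}
\item Set $v=B^2/s$, $S=\eta v$, $T=S/(\ell^{14}B^{2/3})$, $J=6\ell$ and $\Delta=T/(J+1)$.
\item From $G$, form independent Gaussian observations $G_{ij}$ of covariance $\Delta/4$, for $i\le B$ and $j\le J$.
\item For each $i$, run the procedure of Theorem~\ref{thm:poincare} on $(x_i-G_{ij})_{j\le J}$. Let its output $\hat\pi_i$ have mean $m_i$ and covariance $\Sigma_i$.
\item Draw $\Xi$ from the law that Theorem~\ref{thm:cancel} provides for the centered versions of $\hat\pi_1,\dots,\hat\pi_B$.
\item Draw $Z\sim\cN(0,(v-S)I_d-\sum_i\Sigma_i)$. If this matrix is not at least $\eta vI_d$, use $\eta vI_d$ instead.
\item Return $\frac1B\big(\sum_i(x_i-m_i)+\Xi+Z\big)$.
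\end{enumerate}
\end{algorithm}

\paragraph{Getting an initial observation.}
A single sample plus Gaussian noise of variance $d/\delta^2$ is $\delta$-close to a Gaussian observation. Starting from it, $O(\log\frac{dn}{\delta})$ amplifications reach precision close to $n$. The last amplification uses almost all of the samples.

\section{Location estimation at the Fisher information rate}\label{sec:fisher}

Theorem~\ref{thm:cov} can be applied to independent copies of any equivariant estimator, since the error law of such an estimator is known. For Theorem~\ref{thm:main} it thus suffices to find an estimator with the right \emph{covariance}. The complete analysis is in Appendix~\ref{app:fisher}.

We use the one-step estimator of~\cite{GLP23} with two changes. First, the initial estimate is a Gaussian observation, and its error is counted as part of the smoothing noise. The score is then evaluated at a point that has exactly the smoothed law, and the linear term in its expansion is exact. Second, the smoothing radius is random, which lets us control the nonlinear terms by the Fisher information itself.

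Let $\I(t)$ and $s_t$ be the Fisher information and the score of $f*\cN(0,t)$, so that $\I_r=\I(r^2)$. Given $r\le\sigma$, let $m=O(\log\frac{2\sigma}{r})$ be the least positive integer with $4m2^{-m}\le r^2/(144\sigma^2)$. Define
\begin{equation}\label{eq:Ibar}
\Delta=\frac{r^2}{m},\qquad w_j=\frac{2^{j-1}}{2^m-1}\quad(1\le j\le m),\qquad \Ib=\sum_{j=1}^mw_j\,\I(j\Delta)\succeq\I_r .
\end{equation}

\begin{algorithm}[ht]
\caption{Score correction of a Gaussian observation}\label{alg:score}
\medskip
\textbf{Input Parameters:}
\begin{itemize}
\item Description of $f$, parameters $r\le\sigma$, samples $x_1,\dots,x_b$, and an independent Gaussian observation $G$ of covariance $\Gamma\preceq\frac\Delta2I_d$
\end{itemize}
\begin{enumerate}
\item For each $i$, draw $j_i$ with probabilities $w_j$, and then draw $Z_i\sim\cN(0,j_i\Delta I_d-\Gamma)$.
\item Return $G-\Ib^{-1}\cdot\frac1b\sum_{i=1}^bs_{j_i\Delta}(x_i+Z_i-G)$.
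\end{enumerate}
\end{algorithm}

Lemma~\ref{lem:score} shows that the error of Algorithm~\ref{alg:score} has covariance at most
\[
\Big(\frac1b+\frac{6\|\Gamma\|\,\|\Gamma^{1/2}\Ib\,\Gamma^{1/2}\|}{\Delta}\Big)\Ib^{-1},
\]
with no dependence on $d$. Alternating Algorithm~\ref{alg:score} with Theorem~\ref{thm:cov} gives a second amplifier, which converges to the Fisher information rate.

\section{Poincar\'e inequalities from noisy observations}\label{sec:poincare}

\begin{theorem}\label{thm:poincare}
Let $W\sim\mu$ be finitely supported in $\R^d$, with covariance at most $I_d$. Let $J\ge1$ be an integer, $\Delta>0$ and $T=(J+1)\Delta$. There is a randomized procedure that receives $W+\xi_1,\dots,W+\xi_J$, for independent $\xi_j\sim\cN(0,\Delta/4)$, and outputs one of finitely many probability measures $\hat\pi$ on the support of $\mu$, such that:
\begin{enumerate}
\item $\hat\pi*\cN(0,T)$ has Poincar\'e constant $2T$;
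\item $\E\Cov(\hat\pi)\preceq I_d$;
\item if $\widetilde W$ has conditional law $\hat\pi$ given $\hat\pi$, then $\TV\big((\hat\pi,W),(\hat\pi,\widetilde W)\big)\le\sqrt{2^{-J}d/\Delta}$.
\end{enumerate}
\end{theorem}

The idea is as follows. The Poincar\'e inequality fails when some feature of $W$ is almost as visible in a noisy copy of $W$ as in $W$ itself. We choose the feature for which this is most pronounced, guess it from one noisy observation, and then \emph{discard the observation}, keeping only the guess. A potential that measures all such features at once halves in each round.

\paragraph{The potential.}
Let $W\sim\pi$, where $\pi$ is finitely supported. A \emph{label} is a random variable $U$ with finitely many values, jointly distributed with $W$, and $\pi_U$ denotes the conditional law of $W$ given $U$. Let $Y_t=W+\cN(0,t)$, with noise independent of $W$ and of the label. Define
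\[
\phi_{t,\rho}(U)=I(U;Y_t)-\rho\,I(U;W),\qquad \Phi_{t,\rho}(\pi)=\sup_U\phi_{t,\rho}(U)\ge0 .
\]
We have $\phi_{t,\rho}(U)=\E F(\pi_U)-F(\pi)$ for $F(\nu)=\rho H(\nu)-h(\nu*\cN(0,t))$, where $H$ and $h$ are Shannon and differential entropy. This $F$ is continuous on a simplex, so the supremum is attained by Carath\'eodory's theorem. By data processing, $\Phi_{t,\rho}$ is nonincreasing in $t$. Refining a label $V$ by an optimal label for each $\pi_V$, the chain rule gives
\begin{equation}\label{eq:chain}
\Phi_{t,\rho}(\pi)\ge\phi_{t,\rho}(V)+\E\,\Phi_{t,\rho}(\pi_V).
\end{equation}
We omit $\rho$ when $\rho=\frac14$.

\begin{lemma}[Halving]\label{lem:halve}
For every finitely supported $\pi$ and every $t\ge\Delta/4$, there is a label $V$, generated from one observation $W+\cN(0,\Delta/4)$ and independent randomness, with $\E\,\Phi_{t+\Delta}(\pi_V)\le\frac12\Phi_t(\pi)$.
\end{lemma}

\begin{proof}
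If $\Phi_{t+\Delta}(\pi)\le\frac12\Phi_t(\pi)$, take $V$ constant. Otherwise let $U$ be optimal for $\Phi_{t+\Delta}(\pi)$. Write $a=\Delta/4$, and write the observation as $Y'=W+\sqrt a\,Z'$ with $Z'\sim\cN(0,I_d)$. Draw $V$ from the conditional law of $U$ given $Y'$. Then $(V,Y')$ has the same law as $(U,Y')$. We will show that
\begin{equation}\label{eq:guess}
\phi_t(V)\ge\phi_{t+\Delta}(U).
\end{equation}
Given this, monotonicity in $t$ and~\eqref{eq:chain} finish the proof:
\[
\E\,\Phi_{t+\Delta}(\pi_V)\le\E\,\Phi_t(\pi_V)\le\Phi_t(\pi)-\Phi_{t+\Delta}(\pi)\le\tfrac12\Phi_t(\pi).
\]

\emph{Decoupling the guess from the noise.} Let $K=I(V;Z'\mid W)$. Since $V$ depends on $(W,Z')$ only through $Y'$,
\begin{equation}\label{eq:budget}
I(V;W)+K=I(V;Y')=I(U;Y')\le I(U;W).
\end{equation}
As $Z'$ is independent of $W$, the quantity $K$ is the average divergence from $\cN(0,I_d)$ of the law of $Z'$ given $(V,W)$. We apply Talagrand's inequality (Fact~\ref{fact:std}) for each value of $(V,W)$. This gives $Z^\circ\sim\cN(0,I_d)$, independent of $(V,W)$, such that $e=\sqrt a\,(Z'-Z^\circ)$ satisfies $\E\|e\|^2\le2aK$.

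Let $\zeta_1\sim\cN(0,t-a)$ and $\zeta_2\sim\cN(0,\Delta)$ be independent of each other and of everything else. Set $Y=W+\sqrt a\,Z^\circ+\zeta_1$. Then $(V,Y)$ has the law of $(V,Y_t)$. On the other hand, $Y+e+\zeta_2=Y'+\zeta_1+\zeta_2$, so $(V,Y+e+\zeta_2)$ has the law of $(U,Y_{t+\Delta})$.

\emph{Comparing the informations.} Let
\[
L(u,y)=\log\frac{\Pr[U=u\mid Y_{t+\Delta}=y]}{\Pr[U=u]},\qquad \overline L(u,y)=\log\E\,e^{L(u,y+\zeta_2)} .
\]
Under the product of the marginals of $V$ and $Y$, the mean of $e^{\overline L}$ is $1$. The Donsker--Varadhan inequality therefore gives $I(V;Y)\ge\E\,\overline L(V,Y)$. The same inequality, applied to $\cN(z,\Delta)$ and $\cN(0,\Delta)$, gives
\[
\overline L(u,y)\ge\E\,L(u,y+z+\zeta_2)-\frac{\|z\|^2}{2\Delta}\qquad\text{for every }z .
\]
Taking $z=e$,
\[
I(V;Y_t)\ge\E\,L(V,Y+e+\zeta_2)-\frac{aK}{\Delta}=I(U;Y_{t+\Delta})-\frac K4 .
\]
Subtracting $\frac14I(V;W)$ and using~\eqref{eq:budget} proves~\eqref{eq:guess}.
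\end{proof}

\begin{lemma}\label{lem:contact}
If $\Phi_{T,1/2}(\pi)=0$, then $\pi*\cN(0,T)$ has Poincar\'e constant $2T$.
\end{lemma}

\begin{proof}
Let $g(W)$ have mean zero, and take the label with $\Pr[U=\pm1\mid W]=\frac12(1\pm\eps g(W))$. As $\eps\to0$,
\[
I(U;W)=\tfrac{\eps^2}2\Var g(W)+O_g(\eps^4),\qquad I(U;Y_T)=\tfrac{\eps^2}2\Var\E[g(W)\mid Y_T]+O_g(\eps^4).
\]
Hence $\Var\E[g(W)\mid Y_T]\le\frac12\Var g(W)$ for all $g$. An operator and its adjoint have the same norm, so $\Var\E[F(Y_T)\mid W]\le\frac12\Var F(Y_T)$ for all $F$. The Gaussian Poincar\'e inequality, conditionally on $W$, now gives
\[
\Var F(Y_T)\le\tfrac12\Var F(Y_T)+T\,\E\|\nabla F(Y_T)\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Initially $\Phi_\Delta(\mu)\le I(W;Y_\Delta)\le d/(2\Delta)$. In round $j=1,\dots,J$, apply Lemma~\ref{lem:halve} with $t=j\Delta$ to the conditional law of $W$ given the earlier labels, using the $j$-th observation. If $V$ is the tuple of all $J$ labels, then $\E\,\Phi_T(\mu_V)\le2^{-J}d/(2\Delta)$.

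For each value of $V$, let $U$ be an optimal label for $\Phi_{T,1/2}(\mu_V)$. By~\eqref{eq:chain}, every $\mu_{V,U}$ has $\Phi_{T,1/2}=0$. Moreover, given $V$, we have $\phi_{T,1/4}(U)=\phi_{T,1/2}(U)+\frac14I(U;W)\ge\frac14I(U;W)$. Therefore
\[
I(U;W\mid V)\le4\,\E\,\Phi_T(\mu_V)\le2^{1-J}d/\Delta .
\]
The procedure draws $\widehat U$ from the law of $U$ given $V$, using fresh randomness, and outputs $\hat\pi=\mu_{V,\widehat U}$. Property 1 is Lemma~\ref{lem:contact}. Property 2 is the law of total covariance, because $(V,\widehat U)$ has the law of $(V,U)$. Finally, the divergence of the law of $(V,U,W)$ from that of $(V,\widehat U,W)$ is $I(U;W\mid V)$, so Pinsker's inequality gives property 3.
\end{proof}

\section{Conclusion and Future Work}

We showed that asymptotic normality in location estimation has an assumption-free finite-sample form. With polylogarithmically many samples in the dimension, every location model can simulate the Gaussian model given by its smoothed Fisher information, up to a factor $1+\eta$ in variance.

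Several questions remain. Our labels are defined by an optimization over all decompositions of a measure, and it would be valuable to identify classes of $f$ for which they can be computed efficiently. We have not determined the best exponents of $\log d$, $\log\frac1\delta$ and $1/\eta$. We have also proved only one direction of Le Cam equivalence. Whether a slightly more precise Gaussian observation can simulate $n$ samples from a smoothed $f$ when $d\gg n$ is open.

\appendix

\section{Cancelling cumulants}\label{app:cancel}

This appendix proves Theorem~\ref{thm:cancel}. Appendix~\ref{app:expand} shows that a Poincar\'e inequality bounds cumulants and makes the cumulant expansion accurate. Appendix~\ref{app:construct} constructs noise with prescribed small cumulants. Appendix~\ref{app:compare} combines the two.

For a tensor $A\in(\R^d)^{\otimes k}$ with $k\ge2$, a \emph{flattening} is the matrix obtained by splitting the indices into two nonempty groups. Let $\fl A$ be the largest operator norm of a flattening. We write $A[z]$ for the contraction of the first index of $A$ with a vector $z$, and $A\circ A'$ for the contraction of the first indices of $A$ and $A'$ with each other. Lemma~\ref{lem:flat} collects the properties of these operations.

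For a formal power series $\sum_k\inner{C_k,c^{\otimes k}}$ in $c\in\R^d$ with symmetric coefficients, define $\|\cdot\|_\rho=\sum_k\rho^k\|C_k\|_F$. This norm is submultiplicative. The cumulant tensors of $Y$ are defined by the formal identity $\log\E e^{\inner{c,Y}}=\sum_k\inner{\kappa_k(Y),c^{\otimes k}}/k!$.

\subsection{Cumulants under a Poincar\'e inequality}\label{app:expand}

\begin{lemma}\label{lem:expand}
Let $Y$ have finite moments. Suppose that all smooth tensor-valued $F$ with polynomially growing derivatives satisfy
\begin{equation}\label{eq:AP}
\E\|F(Y)-\E F(Y)\|_F^2\le K\,\E\|\nabla F(Y)\|_F^2+\eps\sup_{\|y\|\le M}\|\nabla F(y)\|_F^2,
\end{equation}
where either $\eps=0$, or $K,M\ge1$ and $\|Y\|\le M$ almost surely.
\begin{enumerate}
\item If $\eps=0$, then $\fl{\kappa_k(Y)}\le k!\,(3\sqrt K)^k$ for all $k\ge2$.
\item Let $F:\R^d\to\R^d$ be smooth with bounded derivatives. Suppose that $\|\nabla^kF\|_F\le1$ for $0\le k\le D$ and $\|\nabla^DF\|_F\le\beta$, everywhere. Then
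\[
\Big|\E\inner{Y,F(Y)}-\sum_{k=0}^{D-1}\frac{\inner{\kappa_{k+1}(Y),\E\nabla^kF(Y)}}{k!}\Big|\le\sqrt{\E\|Y\|^2}\;K^{D/2}\Big(\beta+6\sqrt\eps\,D^{3/2}(2M)^D\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define the Appell tensors $A_k(y)$ by
\[
e_c(y):=\frac{e^{\inner{c,y}}}{\E e^{\inner{c,Y}}}=\sum_k\frac{\inner{A_k(y),c^{\otimes k}}}{k!}.
\]
Comparing coefficients shows that $A_0=1$, that $\E A_k(Y)=0$ for $k\ge1$, and that $\E[Y\otimes A_k(Y)]=\kappa_{k+1}(Y)$. Also, for symmetric $H$, the gradient of $\inner{A_k,H}$ is $k$ times the contraction of $H$ with $A_{k-1}$.

\emph{Part 1.} Applying~\eqref{eq:AP} $k$ times gives $\E\inner{A_k(Y),H}^2\le K^k(k!)^2\|H\|_F^2$. Consider the series $\Theta(a,b)=\E[e_a(Y)e_b(Y)]-1$. Its coefficient of bidegree $(j,l)$ is $\E[A_j\otimes A_l]/(j!\,l!)$ for $j,l\ge1$, and zero otherwise. As a $d^j\times d^l$ matrix, this coefficient has operator norm at most $K^{(j+l)/2}$.

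Norm such series by summing the operator norms of their coefficients with weights $(3\sqrt K)^{-(j+l)}$. This norm is submultiplicative, because the coefficients of a product are sums of Kronecker products composed with the two symmetrizing projections. The norm of $\Theta$ is at most $(\sum_{j\ge1}3^{-j})^2=\frac14$, so that of $\log(1+\Theta)$ is at most $1$. Now
\[
\log(1+\Theta(a,b))=\log\E e^{\inner{a+b,Y}}-\log\E e^{\inner{a,Y}}-\log\E e^{\inner{b,Y}}
\]
has coefficient $\kappa_{j+l}/(j!\,l!)$ in bidegree $(j,l)$ for $j,l\ge1$. Since $\kappa_{j+l}$ is symmetric, this bounds all of its flattenings.

\emph{Part 2.} Let $R(y)=F(y)-\sum_{k<D}\inner{A_k(y),\E\nabla^kF(Y)}/k!$, where the pairing is over the derivative indices. The quantity to be bounded is $|\E\inner{Y,R(Y)}|$. We have $\E\nabla^jR(Y)=0$ for $j<D$, and $\nabla^DR=\nabla^DF$. Applying~\eqref{eq:AP} $D$ times,
\[
\E\|R(Y)\|^2\le K^D\Big(\beta^2+\eps D\max_{j\le D}\sup_{\|y\|\le M}\|\nabla^jR(y)\|_F^2\Big).
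\]
If $\eps>0$ and $\|y\|\le M$, then $\|e_c(y)\|_{1/(2M)}\le\sqrt e/(2-\sqrt e)<5$. Thus $\|A_k(y)\|_F/k!\le5(2M)^k$ and $\|\nabla^jR(y)\|_F\le6D(2M)^D$. Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Noise with prescribed cumulants}\label{app:construct}

For the rest of this appendix, $\ell\ge\max(\ell_0,\log d)$ with $\ell_0$ sufficiently large, and
\[
D=\ell,\qquad J=L=\ell^3,\qquad x=\ell^4 .
\]
Consider tuples $P=(P_2,\dots,P_D)$ of tensors $P_k\in(\R^d)^{\otimes k}$, not necessarily symmetric. Write $P(c)=\sum_k\inner{P_k,c^{\otimes k}}$ and $|P|=\sum_kx^k\fl{P_k}$.

\begin{lemma}\label{lem:construct}
If $|P|\le1$, there is a random vector $\Xi_0$ with the following properties.
\begin{enumerate}
\item $\|\Xi_0\|\le M=e^{O(\ell)}$, and $\Xi_0$ satisfies~\eqref{eq:AP} with $K=4J$ and $\eps=e^{-\ell^6/4}$.
\item Its cumulants of orders $1,\dots,D$ are within $e^{-\ell^3/2}$, in Frobenius norm, of those given by the formal log-Laplace transform $\frac J2\|c\|^2+P(c)$.
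\end{enumerate}
\end{lemma}

We think of $P$ as the cumulants that remain to be produced. Each step adds one Gaussian vector to $\Xi_0$ and replaces $P$ by a smaller, random tuple.

\begin{proof}
\emph{One step.} For $z\in\R^d$ define the tuple $\Psi(P,z)$ by
\[
\Psi(P,z)_k=P_{k+1}[z]-\frac12\sum_{a+b=k+2}P_a\circ P_b\qquad(2\le k\le D),
\]
where $a,b\ge2$ and $P_{D+1}=0$. Let $Q(c)\in\R^d$ be obtained from $P(c)$ by leaving the first index of each $P_k$ free, so that $P(c)=\inner{c,Q(c)}$. Up to terms of degree above $D$ in $c$,
\[
\inner{c,P_2[z]}+\Psi(P,z)(c)=\inner{z,Q(c)}-\tfrac12\|Q(c)\|^2 .
\]
For $Z\sim\cN(0,I_d)$ we have $\E\exp(\inner{Z,c+Q}-\frac12\|Q\|^2)=\exp(\frac12\|c\|^2+\inner{c,Q})$. Hence, through degree $D$,
\begin{equation}\label{eq:step}
\E\exp\Big(\inner{c,Z+P_2[Z]}+\Psi(P,Z)(c)\Big)=\exp\Big(\tfrac12\|c\|^2+P(c)\Big).
\end{equation}

\emph{The process.} Let $Z_1,\dots,Z_J$ be independent standard Gaussian vectors. Set $P^0=P$, $P^j=\Psi(P^{j-1},Z_j)$, and
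\[
X=\sum_{j=1}^J\big(Z_j+P_2^{j-1}[Z_j]\big).
\]
Let $\partial_i$ denote the derivative with respect to $Z_i$, which appends one index to a tensor, and put $|\partial_iP^j|=\sum_kx^k\fl{\partial_iP^j_k}$.

Let $\cG$ be the event that, for every $j$, we have $\|Z_j\|<M_0:=\sqrt d+L$ and $\fl{A[Z_j]}\le L\fl A$ for each of the tensors
\[
A=P_k^{j-1}\quad(3\le k\le D),\qquad A=\partial_iP_k^{j-1}\quad(i<j,\ 2\le k\le D).
\]
These tensors have order between $3$ and $D+1$ and are independent of $Z_j$. By Lemma~\ref{lem:flat}, Gaussian concentration and a union bound, $\Pr[\cG^c]\le e^{O(\ell^2)}e^{-L^2/2}\le e^{-\ell^6/3}$.

On $\cG$, Lemma~\ref{lem:flat} and induction on $j$ give
\[
|P^j|\le\frac Lx|P^{j-1}|+\frac{|P^{j-1}|^2}{2x^2}\le\frac12|P^{j-1}|,
\]
so $|P^j|\le2^{-j}$. The tensor $\partial_iP_k^i$ equals $P_{k+1}^{i-1}$ up to the order of indices, so $|\partial_iP^i|\le1$. For $j>i$, the product rule gives
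\[
|\partial_iP^j|\le\Big(\frac Lx+\frac{|P^{j-1}|}{x^2}\Big)|\partial_iP^{j-1}|\le\frac12|\partial_iP^{j-1}| .
\]
It follows that
\[
\|\partial_iX\|\le1+\|P_2^{i-1}\|+\sum_{j>i}\big\|(\partial_iP_2^{j-1})[Z_j]\big\|\le1+\frac{1+2L}{x^2}\le2 .
\]
So on $\cG$ the Jacobian of $X$ with respect to $(Z_1,\dots,Z_J)$ has operator norm at most $2\sqrt J$.

\emph{Clipping.} Run the same process, but project each $Z_j$ onto the ball of radius $M_0$ before using it, and project each new tuple onto the ball $\{\sum_k\|P_k\|_F^2\le d\}$. Let $\Xi_0$ be the resulting sum. On $\cG$ all these points lie in the interiors of their balls, by Lemma~\ref{lem:flat}. Hence $\Xi_0=X$ on a neighborhood of $\cG$.

Always, $\|\Xi_0\|\le JM_0(1+\sqrt d)=e^{O(\ell)}$. Each clipped step is $e^{O(\ell)}$-Lipschitz, so $\Xi_0$ is an $e^{O(\ell^4)}$-Lipschitz function of $(Z_1,\dots,Z_J)$. Apply the Gaussian Poincar\'e inequality to $F(\Xi_0)$, and split the expectation over $\cG$ and $\cG^c$. This gives~\eqref{eq:AP} with $K=4J$ and $\eps=e^{O(\ell^4)}\Pr[\cG^c]\le e^{-\ell^6/4}$.

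\emph{Cumulants.} We work with power series truncated at degree $D$. Let $\bar X^j$ and $\bar P^j$ be the partial sum and the tuple of the clipped process after $j$ steps, and define
\[
E_j=\inner{c,\bar X^j}+\bar P^j(c)-\tfrac j2\|c\|^2 .
\]
Let $E_j'$ be the series obtained when step $j$ alone is performed without clipping. By~\eqref{eq:step}, $\E[e^{E_j'}\mid Z_1,\dots,Z_{j-1}]=e^{E_{j-1}}$. Also $E_j'=E_j$ on $\cG$.

Choose $\rho=e^{-O(\ell)}$ so small that each of the three terms of $E_j$ always has $\|\cdot\|_\rho\le\frac1{30}$, and $\|E_j'\|_\rho\le\frac1{10}(1+\|Z_j\|/M_0)$. By Cauchy--Schwarz, $\|\E e^{E_j}-\E e^{E_{j-1}}\|_\rho=O(\Pr[\cG^c]^{1/2})$. On $\cG$ we also have $\|\bar P^J\|_\rho\le2^{-J}$. Summing over $j$,
\[
\Big\|\E e^{\inner{c,\Xi_0}-\frac J2\|c\|^2}-e^{P(c)}\Big\|_\rho=O(2^{-J}).
\]
Both series are within $\frac12$ of $1$, where the logarithm is $2$-Lipschitz. So each cumulant of order at most $D$ has error at most $D!\,\rho^{-D}\,O(2^{-J})=e^{O(\ell^2)}2^{-\ell^3}\le e^{-\ell^3/2}$.
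\end{proof}

\subsection{Comparison with the Gaussian}\label{app:compare}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Rescale so that $S=J+\ell^5$. Then $T\le2\ell^{-9}B^{-2/3}\le1/(100x^2B^{2/3})$.

Let $Y_i=W_i+\cN(0,T)$. Its cumulants equal those of $W_i$, except that $\kappa_2(Y_i)=\kappa_2(W_i)+TI_d$. Define $P_2=0$ and $P_k=-\sum_i\kappa_k(W_i)/k!$ for $3\le k\le D$. By part 1 of Lemma~\ref{lem:expand} with $K=2T$,
\[
|P|\le B\sum_{k\ge3}(5x\sqrt T)^k\le B\sum_{k\ge3}(2B^{1/3})^{-k}\le1 .
\]
Take $\Xi_0$ from Lemma~\ref{lem:construct}, independent of the $W_i$, and set $\Xi=\Xi_0+\cN(0,\ell^5)$. Let
\[
R=\sum_iW_i+\Xi_0,\qquad \Sigma_R=\sum_i\Cov(W_i)+JI_d,
\]
and let $G\sim\cN(0,\Sigma_R)$ be independent of $R$. The cumulants of $R$ and $G$ agree within $e^{-\ell^3/2}$ through order $D$.

Fix a measurable $h:\R^d\to[0,1]$ and let $g=h*\cN(0,\ell^5)$. We must show that $|\E g(R)-\E g(G)|\le e^{-\ell}$. Let $X_u=uR+\sqrt{1-u^2}\,G$ and $\psi(u)=\E g(X_u)$. For $0\le u<1$, Gaussian integration by parts gives
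\begin{equation}\label{eq:psi}
\psi'(u)=\sum_i\E\inner{W_i,\nabla g(X_u)}+\E\inner{\Xi_0,\nabla g(X_u)}-u\inner{\Sigma_R,\E\nabla^2g(X_u)} .
\end{equation}
We claim that, for each $Y\in\{W_1,\dots,W_B,\Xi_0\}$,
\begin{equation}\label{eq:each}
\E\inner{Y,\nabla g(X_u)}=\sum_{k=0}^{D-1}\frac{u^k}{k!}\inner{\kappa_{k+1}(Y),\E\nabla^{k+1}g(X_u)}\pm e^{O(\ell)}(16/\ell)^{\ell/2}.
\end{equation}

For $Y=\Xi_0$, apply part 2 of Lemma~\ref{lem:expand} to $F(y)=\E\nabla g(uy+X_u-u\Xi_0)$.

For $Y=W_i$, write $g=\tilde g*\cN(0,u^2T)$ with $\tilde g=h*\cN(0,\ell^5-u^2T)$. Let $F(y)=\E\nabla\tilde g(uy+X_u-uW_i)$. Then $\E\nabla^kF(Y_i)=u^k\,\E\nabla^{k+1}g(X_u)$, and
\[
\E\inner{W_i,\nabla g(X_u)}=\E\inner{W_i,F(Y_i)}=\E\inner{Y_i,F(Y_i)}-T\,\E\operatorname{div}F(Y_i).
\]
Apply the same lemma to $Y_i$. The divergence term cancels the extra $TI_d$ in $\kappa_2(Y_i)$.

In both cases Lemma~\ref{lem:smooth} verifies the hypotheses on $F$ with $\beta=(4/\ell^4)^{D/2}$. We may take $K=4\ell^3$, the second moment is $e^{O(\ell)}$, and the term containing $\eps$ is $e^{-\Omega(\ell^6)}$. This proves~\eqref{eq:each}.

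Substitute~\eqref{eq:each} into~\eqref{eq:psi}. Cumulants add over independent summands, and $\|\nabla^kg\|_F\le1$ for $k\le D$. Therefore
\[
|\psi'(u)|\le De^{-\ell^3/2}+(B+1)e^{O(\ell)}(16/\ell)^{\ell/2}\le e^{-\ell}
\]
once $\ell_0$ is large enough. Integrating over $u$ proves the theorem.
\end{proof}

\section{Complete analysis at the covariance rate}\label{app:cov}

\begin{lemma}[Amplification]\label{lem:amplify}
Let $f$ have covariance at most $I_d$, let $0<\eta\le\frac18$, and let $\ell\ge\max(\ell_0,\log(dB))$ be an integer. Suppose that $B\ge(\ell/\eta)^{51}$ and $0<s\le B/(1+8\eta)$. Then $B$ samples and an independent Gaussian observation of precision $\eta sI_d$ yield precision $sI_d$ with error $4e^{-\ell}$.
\end{lemma}

\begin{proof}
Suppose first that $f$ is finitely supported, and run Algorithm~\ref{alg:amplify}. Step 2 requires total precision
\[
\frac{4BJ}{\Delta}=\frac{4J(J+1)\ell^{14}}{\eta B^{1/3}}\,s\le\frac{168\,\ell^{16}}{\eta B^{1/3}}\,s\le\eta s,
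\]
which is available. Since $v\ge(1+8\eta)B$, we also have $\Delta\ge\eta B^{1/3}/(7\ell^{15})\ge1$.

The vectors $x_i-G_{ij}$ are observations of $W_i$ in independent $\cN(0,\Delta/4)$ noise. So the pairs $(\hat\pi_i,W_i)$ are i.i.d., and Theorem~\ref{thm:poincare} applies to each of them. At a cost of $B\sqrt{2^{-J}d}\le e^{-\ell}$ in total variation, we may assume that, given all the $\hat\pi_i$, the $W_i$ are independent with laws $\hat\pi_i$.

The Poincar\'e inequality for linear functions gives $0\preceq\Sigma_i\preceq TI_d$. Also $\E\Sigma_i\preceq I_d$, so $\sum_i\E\Sigma_i^2\preceq TBI_d$. By the matrix Bernstein inequality (Fact~\ref{fact:tropp}), with probability at least $1-de^{-2\ell}\ge1-e^{-\ell}$,
\[
\Big\|\sum_i\Sigma_i\Big\|\le(1+\eta)B+\frac{4T\ell}{\eta}\le(1-3\eta)v+\eta v .
\]
On this event the matrix in Step 5 is at least $\eta vI_d$. Theorem~\ref{thm:cancel} then shows that, given the $\hat\pi_i$, the vector $\sum_i(W_i-m_i)+\Xi+Z$ is $e^{-\ell}$-close to $\cN(0,v)$. This vector is $B$ times the error of the algorithm, and $v/B^2=1/s$. The total error so far is $3e^{-\ell}$.

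For general $f$, let $W'$ be the conditional expectation of $W\sim f$ given a finite partition of $\R^d$. Its covariance is at most $I_d$, and $\E\|W-W'\|$ can be made arbitrarily small. Run the algorithm designed for the law of $W'$. Its error depends on the $W_i$ only through the vectors $W_i+\cN(0,\Delta/4)$ of Step 3 and through $\sum_iW_i+\cN(0,\eta v)$, because $Z$ always contains an independent summand $\cN(0,\eta v)$. Replacing the $W_i'$ by the $W_i$ changes the joint law of these vectors by at most a constant times $\E\|W-W'\|$ in total variation, where the constant does not depend on the partition. A fine enough partition makes this at most $e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
After a linear change of variables, $\Sigma=I_d$. It suffices to obtain variance $(1+20\eta)/n$ for $\eta\le\frac18$, and then rescale $\eta$. Let $\ell=\lceil C'\log(dn/\delta)\rceil$ for a large constant $C'$.

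Put $s_j=\eta^jn/(1+20\eta)$, and let $k\le\ell$ be the first index with $s_k\le\delta^2/d$. One sample, minus the mean of $f$, plus $\cN(0,1/s_k)$ noise, yields precision $s_kI_d$ with error at most $\frac12\sqrt{ds_k}\le\delta/2$.

For $j=k-1,\dots,0$, use Lemma~\ref{lem:amplify} to pass from precision $s_{j+1}$ to $s_j$, with $B_j=\lceil\max\{(\ell/\eta)^{51},(1+8\eta)s_j\}\rceil$ fresh samples. The total error is at most $\delta/2+4\ell e^{-\ell}\le\delta$. The number of samples used is at most
\[
1+\ell\big((\ell/\eta)^{51}+1\big)+\frac{(1+8\eta)\,n}{(1-\eta)(1+20\eta)}\le(\ell/\eta)^{53}+(1-2\eta)n .
\]
This is at most $n$ when $C$ is large enough.
\end{proof}

\section{Complete analysis at the Fisher information rate}\label{app:fisher}

\subsection{Covariance of the score correction}

We use the notation of~\eqref{eq:Ibar}. By Lemma~\ref{lem:fisher},
\begin{equation}\label{eq:Ibounds}
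\frac{I_d}{144\sigma^2}\preceq\I_r\preceq\Ib\preceq\frac{I_d}{\Delta}.
\end{equation}
Since $w_j=2w_{j-1}$, and $2w_1/\Delta\le1/(144\sigma^2)$ by the choice of $m$, we also have
\begin{equation}\label{eq:Iminus}
\Ib^{-}:=\sum_jw_j\,\I\big(j\Delta-\tfrac\Delta2\big)\preceq\frac{2w_1}{\Delta}I_d+\sum_{j\ge2}w_j\,\I\big((j-1)\Delta\big)\preceq3\Ib .
\end{equation}

\begin{lemma}\label{lem:score}
If $0\prec\Gamma\preceq\frac\Delta2I_d$, then Algorithm~\ref{alg:score} is equivariant, and its error has mean zero and covariance at most
\[
\Big(\frac1b+\frac{6\|\Gamma\|\,\|\Gamma^{1/2}\Ib\,\Gamma^{1/2}\|}{\Delta}\Big)\Ib^{-1}.
\]
\end{lemma}

\begin{proof}
Equivariance is clear. Write $G=\lambda+\xi$ and $Y_i=x_i+Z_i-G$. Given $\xi$, the pairs $(j_i,Y_i)$ are i.i.d. A generic pair $(j,Y)$ can be written as
\[
Y=Y^-+\zeta,\qquad \zeta=\zeta'-\xi,\qquad \zeta'\sim\cN(0,\tfrac\Delta2I_d-\Gamma),
\]
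where $(j,Y^-)$, $\zeta'$ and $\xi$ are independent, and $Y^-\sim f*\cN(0,j\Delta-\frac\Delta2)$ given $j$. In particular $\zeta\sim\cN(0,\Delta/2)$, and $Y\sim f*\cN(0,j\Delta)$ given $j$.

Fix $u\in\R^d$, and let $h_j(y)=\inner{\Ib^{-1}u,s_{j\Delta}(y)}$. Then $\E h_j(Y)=0$ and $\E h_j(Y)^2=u^\top\Ib^{-1}u=:\nu$. With $q(\xi)=\E[h_j(Y)\mid\xi]$, the error in direction $u$ is
\[
\big(\inner{u,\xi}-q(\xi)\big)-\frac1b\sum_i\big(h_{j_i}(Y_i)-q(\xi)\big).
\]
The two terms are centered and uncorrelated, and the second has variance at most $\nu/b$.

For the first term, let $s^-=s_{j\Delta-\Delta/2}(Y^-)$ and $H(z)=\E[h_j(Y^-+z)\,s^-]$. Differentiating the density of $Y^-$ gives $\nabla_z\E h_j(Y^-+z)=-H(z)$. Hence $\nabla q(\xi)=\E[H(\zeta)\mid\xi]$. Since $\E[s^-\mid j,Y]=s_{j\Delta}(Y)$, we have $\E H(\zeta)=\E[h_j(Y)s_{j\Delta}(Y)]=u$.

By Cauchy--Schwarz in each direction, $\|\Gamma^{1/2}H(z)\|^2\le\|\Gamma^{1/2}\Ib^{-}\Gamma^{1/2}\|\,\E h_j(Y^-+z)^2$. Together with~\eqref{eq:Iminus}, this gives
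\[
\E\|\Gamma^{1/2}H(\zeta)\|^2\le3\|\Gamma^{1/2}\Ib\,\Gamma^{1/2}\|\,\nu .
\]
The largest squared canonical correlation between $\zeta$ and $\xi$ is $2\|\Gamma\|/\Delta$. The Gaussian Poincar\'e inequality and Gebelein's inequality (Fact~\ref{fact:std}) now give
\[
\E\big(q(\xi)-\inner{u,\xi}\big)^2\le\E\big\|\Gamma^{1/2}(\nabla q(\xi)-u)\big\|^2\le\frac{2\|\Gamma\|}{\Delta}\cdot3\|\Gamma^{1/2}\Ib\,\Gamma^{1/2}\|\,\nu.\qedhere
\]
\end{proof}

\subsection{Global estimation}

Assume the hypotheses of Theorem~\ref{thm:main}, with $\eta\le\frac18$, and let $\ell=\lceil C'\log(dn/\delta)\rceil$ for a large constant $C'$. By Theorem~\ref{thm:cov}, there is an integer $N_0=(\ell/\eta)^{O(1)}$ with the following property.

\medskip\noindent
$(\star)$ \emph{For $N_0\le N\le n$, any $N$ independent copies of an equivariant estimator whose error has covariance at most $\Sigma\succ0$ yield precision $N\Sigma^{-1}/(1+\eta)$ with error $e^{-\ell}$.}
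\medskip

We first produce isotropic Gaussian observations, using no moments of $f$.

\begin{lemma}\label{lem:iso}
For every $0<p\le n/\sigma^2$, $O(\sigma^2p+\ell N_0)$ samples yield precision $pI_d$ with error $O(\ell e^{-\ell})$.
\end{lemma}

\begin{proof}
Take the coordinatewise median of $16\ell+1$ samples, and subtract the coordinatewise median of $f$. By Hoeffding's inequality, each coordinate has error at most $\sigma$, except with total probability $2de^{-2\ell}\le2e^{-\ell}$. Adding $\cN(0,\sigma^2e^{3\ell})$ noise yields precision $e^{-3\ell}/\sigma^2$ with error $3e^{-\ell}$. From there, $O(\ell)$ doublings reach $p$. It remains to double a precision $p'\le p$ using $O(N_0+\sigma^2p')$ samples.

Let $N=\max(N_0,\lceil\sigma^2p'\rceil)$, and split the observation into $N$ observations of covariance $\gamma=N/p'\ge\sigma^2$. Let $m_0$ be the value of $m$ in~\eqref{eq:Ibar} when $r=\sigma$, which is a universal constant. Set $A=4032\,m_0$.

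Run Algorithm~\ref{alg:score} on each of the $N$ observations with $b=A^2$ fresh samples, and with both $r$ and $\sigma$ replaced by $\sigma'=\sqrt{m_0A\gamma}$. This is allowed because $\sigma'\ge\sigma$ also bounds the interquartile ranges. Now $\Delta=A\gamma$, so by Lemma~\ref{lem:score} and~\eqref{eq:Ibounds} each output has covariance at most $7A^{-2}\cdot144\sigma'^2=\gamma/4$. By $(\star)$, the outputs yield precision $4p'/(1+\eta)\ge2p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to obtain precision $s_0\Ib$ for $s_0=n/(1+10\eta)$, because $\Ib\succeq\I_r$ and we can rescale $\eta$. Set
\[
N=N_0,\qquad A=12/\eta^2,\qquad p=NA/\Delta .
\]
Since $\sigma/r\le\sqrt n$, we have $m=O(\ell)$ and $\sigma^2p=(\sigma/r)^2(\ell/\eta)^{O(1)}\le n$. So Lemma~\ref{lem:iso} provides precision $pI_d$ from $(\sigma/r)^2(\ell/\eta)^{O(1)}$ samples.

\emph{One amplification.} Suppose that we have a Gaussian observation of precision $\eta s\Ib$. Combine it with a fresh one of precision $pI_d$, and split the result into $N$ observations, each of precision
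\[
\Gamma^{-1}=\frac{\eta s}{N}\,\Ib+\frac A\Delta I_d .
\]
Then $\|\Gamma\|/\Delta\le1/A$ and $\|\Gamma^{1/2}\Ib\,\Gamma^{1/2}\|\le N/(\eta s)$. Run Algorithm~\ref{alg:score} on each with $b=\lceil(1+\eta)^2s/N\rceil$ fresh samples. By Lemma~\ref{lem:score}, each output has covariance at most
\[
\frac Ns\Big(\frac1{(1+\eta)^2}+\frac\eta2\Big)\Ib^{-1}\preceq\frac{N}{(1+\eta)s}\,\Ib^{-1}.
\]
By $(\star)$, the outputs yield precision $s\Ib$.

\emph{Iterating.} Let $s_j=\eta^js_0$, and let $k\le\ell$ be the first index with $s_k\le N$. By~\eqref{eq:Ibounds}, $pI_d\succeq s_k\Ib$, so Lemma~\ref{lem:iso} starts the iteration. After $k$ amplifications we have precision $s_0\Ib$, with total error $O(\ell^2e^{-\ell})\le\delta$. The number of samples used is at most
\[
\frac{(1+\eta)^2}{1-\eta}\,s_0+(\sigma/r)^2(\ell/\eta)^{O(1)}\le(1-2\eta)n+(\sigma/r)^2(\ell/\eta)^{O(1)} .
\]
This is at most $n$ when $C$ is large enough.
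\end{proof}

\section{Lower bounds}\label{app:lower}

\begin{proposition}
Let $\delta=\frac18$, $\eta\le1$ and $\sigma=4$. In each of the following cases there is an $f$ for which no estimator satisfies the conclusion of Theorem~\ref{thm:main} at every $\lambda$.
\begin{enumerate}
\item $d=1$, $n\ge25$ and $r\le1/(2\pi\sqrt n)$.
\item $r=\sigma$, $d$ is large, and $n\le c\log d/\log\log d$ for a small universal $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Case 1.} Let $f$ be supported on $2\pi r\mathbb Z$ with mass proportional to $e^{-y^2/2}$. Poisson summation gives $\E e^{tW}\le e^{t^2/2}$, so $f$ has variance at most $1$ and $\sigma=4$ is valid. For $Y\sim f*\cN(0,r^2)$ and $\psi(y)=\sin(y/r)$, integration by parts and Cauchy--Schwarz give $\I_r\ge(\E\psi'(Y))^2=1/(er^2)$. By Chebyshev's inequality, the claimed Gaussian error has absolute value at least $1/(4\sqrt n)$ with probability at most $32er^2<\frac18$.

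On the other hand, choose $a\in2\pi r\mathbb Z$ with $1/(2\sqrt n)\le a\le1/\sqrt n$. The laws of $n$ samples under $\lambda=0$ and $\lambda=a$ have divergence $na^2/2\le\frac12$, and hence total variation distance at most $\frac12$. So any estimator has error at least $1/(4\sqrt n)$ with probability at least $\frac14$ under one of them, a contradiction.

\emph{Case 2.} Let $a^2=d^{1/n}/2$. Let $f$ have independent coordinates, each equal to $\pm a$ with probability $1/(2a^2)$ and to $0$ otherwise. Its covariance is $I_d$, so $\I_r^{-1}\preceq17I_d$. The claimed Gaussian error thus has $\ell_\infty$ norm $O(\sqrt{\log d})$ with probability at least $\frac78$.

Draw $\lambda$ uniformly from $\{0,a\}^d$. In each coordinate, the event that all $n$ samples equal $a$ has probability at least $1/d$ under both values of that coordinate of $\lambda$. The coordinates are independent, so any estimator has $\ell_\infty$ error at least $a/2$ with probability at least $1-(1-\frac1{2d})^d>\frac13$. For small $c$ we have $a\gg\sqrt{\log d}$, a contradiction.
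\end{proof}

\section{Useful Results}

\begin{fact}\label{fact:std}
\begin{enumerate}
\item (Donsker--Varadhan) $\log\E_Qe^F\ge\E_PF-\KL(P\,\|\,Q)$.
\item (Talagrand~\cite{Tal96}) Every law $\nu$ on $\R^d$ admits a coupling of $Z'\sim\nu$ and $Z\sim\cN(0,I_d)$ with $\E\|Z'-Z\|^2\le2\KL(\nu\,\|\,\cN(0,I_d))$.
\item (Gaussian Poincar\'e) If $\xi\sim\cN(0,\Gamma)$, then $\Var F(\xi)\le\E\|\Gamma^{1/2}\nabla F(\xi)\|^2$.
\item (Gebelein) If $(\zeta,\xi)$ is jointly Gaussian with largest canonical correlation $\varrho$, then $\Var\E[H(\zeta)\mid\xi]\le\varrho^2\Var H(\zeta)$.
\end{enumerate}
\end{fact}

\begin{fact}[Tropp~\cite{Tro12}]\label{fact:tropp}
\begin{enumerate}
\item Let $X_i$ be independent centered symmetric $d\times d$ matrices with $X_i\preceq TI_d$ and $\|\sum_i\E X_i^2\|\le v$. Then $\Pr[\lambda_{\max}(\sum_iX_i)\ge t]\le d\exp(-t^2/(2v+2Tt/3))$.
\item Let $A_l$ be $d_1\times d_2$ matrices with $\max(\|\sum_lA_lA_l^\top\|,\|\sum_lA_l^\top A_l\|)\le v$, and let $Z_l$ be independent standard Gaussians. Then $\Pr[\|\sum_lZ_lA_l\|\ge t]\le(d_1+d_2)e^{-t^2/(2v)}$.
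\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:flat}
For tensors $A,A'$ of order at least $2$, we have $\|A\|_F\le\sqrt d\,\fl A$ and $\fl{A\circ A'}\le\fl A\fl{A'}$. If $A$ has order $k\ge3$ and $Z\sim\cN(0,I_d)$, then $\Pr[\fl{A[Z]}>L\fl A]\le(2d)^ke^{-L^2/2}$.
\end{lemma}

\begin{proof}
The first claim holds because $A$ has a flattening with $d$ rows.

For the second, fix a flattening of $A\circ A'$. Both tensors have a free index, and there are both row and column indices. So, after possibly exchanging $A$ and $A'$, the tensor $A$ has a row index and $A'$ has a column index. Regard the contracted index as a column index of $A$ and a row index of $A'$. The flattening is then a product $(\mathbf A\otimes\mathrm{Id})(\mathrm{Id}\otimes\mathbf A')$, where $\mathbf A$ and $\mathbf A'$ are flattenings of $A$ and $A'$.

For the third, each flattening of $A[Z]$ is a Gaussian series $\sum_lZ_lA_l$. Its two variance parameters in Fact~\ref{fact:tropp} are squared norms of flattenings of $A$. A union bound over at most $2^{k-1}$ flattenings finishes the proof.
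\end{proof}

\begin{lemma}\label{lem:smooth}
If $|h|\le1$ and $g=h*\cN(0,S)$, then $\|\nabla^kg\|_F\le(k/S)^{k/2}$ everywhere, for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $H_k$ be the $k$-th Hermite tensor and $Z\sim\cN(0,I_d)$. For every tensor $A$, we have $\inner{A,\nabla^kg(y)}=S^{-k/2}\,\E[h(y+\sqrt SZ)\inner{A,H_k(Z)}]$ and $\E\inner{A,H_k(Z)}^2\le k!\,\|A\|_F^2$. Apply Cauchy--Schwarz.
\end{proof}

The lower bound in the next lemma is a multivariate form of a bound from~\cite{GLPV22}.

\begin{lemma}\label{lem:fisher}
The matrix $\I(t)$ is nonincreasing in $t$. If the projection of $f$ on every unit vector has interquartile range at most $\sigma$, then
\[
\frac{I_d}{72(\sigma^2+t)}\preceq\I(t)\preceq\frac{I_d}{t}.
\]
\end{lemma}

\begin{proof}
The score of a sum of independent vectors is the conditional expectation, given the sum, of the score of any summand that has one. Jensen's inequality then gives monotonicity and the upper bound. The matrix $\I(t)$ is invertible, since a density cannot be constant along a direction.

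Let $u$ be a unit vector, let $m_u$ be a median of $\inner{u,W}$, and let $Y\sim f*\cN(0,t)$. Put $w=\sigma+2\sqrt t$, so that $p:=\Pr[|\inner{u,Y}-m_u|<w]\ge\frac13$. Let $\psi(y)$ be $\inner{u,y}-m_u$ clipped to $[-w,w]$. Integration by parts gives $\E[\psi(Y)s_t(Y)]=-pu$. Pairing with $\I(t)^{-1}u$ and applying Cauchy--Schwarz,
\[
p\,u^\top\I(t)^{-1}u\le w\sqrt{u^\top\I(t)^{-1}u}.
\]
Hence $u^\top\I(t)^{-1}u\le9w^2\le72(\sigma^2+t)$.
\end{proof}

\end{document}
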